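# The optimal Wegner estimate for sign-changing alloy-type potentials on the lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Wegner estimate that is linear in both the volume and the length of the energy interval for the discrete alloy-type model with bounded coupling density and any nonzero exponentially decaying single-site potential, including those of mean zero. It holds in every dimension, at every energy and at every disorder strength. In particular, the density of states is bounded. The proof also covers slowly decaying potentials that satisfy Szegő's condition, and arbitrary coupling distributions. In the continuum we lower the known exponent of the side length from $2d+N$ to $d+N+\varepsilon$ and obtain Hölder continuity of the integrated density of states.

## 1. Background and results

Let $u\in\ell^1(\mathbb Z^d;\mathbb R)$, $\hat u(\xi)=\sum_xu(x)e^{-i\xi\cdot x}$ and $\bar u=\hat u(0)$. Let $\omega_k$, $k\in\mathbb Z^d$, be independent real random variables such that
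$$V(x)=\sum_k\omega_k\,u(x-k)$$
converges absolutely almost surely. Put
$$s(t)=\sup_k\,\sup_a\,\mathbb P(\omega_k\in[a,a+t]).$$
For a common bounded density $\rho$ we have $s(t)\le\|\rho\|_\infty t$.

We write $|x|$ for the sup-norm and $\mathfrak C_l=\{x\in\mathbb Z^d:|x|\le l\}$. Intervals $I$ are compact and of positive length, and $P_I$ is the spectral projection. The symbols $\mathbb E_\Gamma,\mathbb P_\Gamma$ refer to the variables $\omega_k$, $k\in\Gamma$, with all others frozen.

### Previous results

Suppose $u\ne0$ decays exponentially, and let $N$ be the order of vanishing of $\hat u$ at $0$. Leonhardt, Peyerimhoff, Tautenhahn and Veselić [LPTV, Proposition 4.2] constructed radii $R_l=2l+O(1)$ and real coefficients $t_k$ with
$$\sum_{k\in\mathfrak C_{R_l}}t_k\,u(x-k)\ge1\quad(x\in\mathfrak C_l),\qquad |t_k|\le C(l+1)^N. \tag{1}$$
For i.i.d. couplings with a compactly supported density of bounded variation, they deduced
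$$\mathbb E_{\mathfrak C_{R_l}}\operatorname{Tr}P_I\big((-\Delta+V)|_{\mathfrak C_l}\big)\le C\|\rho\|_{\rm Var}\,|I|\,(2l+1)^{2d+N}, \tag{2}$$
and the analogous bound in the continuum. Tautenhahn [T] obtained the same exponent for Gaussian potentials with exponentially decaying covariance.

The best possible form of such a bound is $C|I|(2l+1)^d$. It was known for finitely supported $u$ and densities of bounded variation if $\hat u$ has no zeros [KV, V1] or, on the lattice, if $\bar u\neq0$ [V2]. For general $u\in\ell^1$ with $\bar u\ne0$, [V2] gives $C|I|l^{2d}$.

The hard case is $\bar u=0$. For finitely supported $u$, Elgart, Shamis and Sodin [ESS] prove Hölder continuity of the integrated density of states (IDS), with exponent below $1/|\operatorname{supp}u|$, at large disorder or extreme energies. Krüger [Kr] treats exponentially decaying $u$ at large disorder, with a weaker dependence on $|I|$. Chulaevsky [Ch] studies the smoothing produced by particular infinite-range potentials. Disertori, Fresta and Schonlau [DFS] recently bounded the density of states for a class of linearly correlated heavy-tailed potentials by a supersymmetric cluster expansion. In the continuum, [K1, HK] treat general compactly supported sign-changing potentials near spectral edges.

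### New results

Fix $\varrho\in\mathbb N$ and $\Theta>0$. For finite $\Lambda\subset\mathbb Z^d$, consider $H=A+V$ on $\ell^2(\Lambda)$, where $A$ is a deterministic real symmetric matrix with
$$A(x,y)=0\ \text{ if }|x-y|>\varrho,\qquad\sum_{y\ne x}|A(x,y)|\le\Theta .$$
The diagonal of $A$ is arbitrary. So the restricted Laplacian plus any background potential is allowed.

**Theorem 1.** *Assume one of the following:*

- **(A)** *$\sum_x|u(x)||x|^\alpha<\infty$ for some $\alpha\in(0,1]$, and $\log|\hat u|\in L^1(\mathbb T^d)$;*
- **(B)** *$\bar u\ne0$.*

*Then there is $C$, depending only on $u,\varrho,\Theta$ and the function $s$, such that for all $\Lambda$, $A$ and $I$,*
$$\mathbb E\operatorname{Tr}P_I(H)\le C\,s(|I|)\,|\Lambda|. \tag{3}$$
*Every nonzero exponentially decaying $u$ satisfies (A). For such $u$ and $\Lambda=\mathfrak C_l$, (3) also holds with $\mathbb E_{\mathfrak C_{R_l}}$ in place of $\mathbb E$, uniformly in the frozen couplings.*

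Thus the exponent $2d+N$ in (2) can always be replaced by $d$, and a bounded density suffices. Letting $l\to\infty$, the IDS of $-\Delta+V$ with i.i.d. couplings has modulus of continuity $O(s)$. For a bounded density it is globally Lipschitz.

Condition (A) permits very slow decay. For example, take $u(x)=|x|^{-d-\epsilon}$ for $x\neq0$, with any $\epsilon>0$, and choose $u(0)$ so that $\bar u=0$. Then $|\hat u(\xi)|\ge c|\xi|^2$ on $[-\pi,\pi]^d$, so (A) holds.

**Corollary.** *Let $V$ be a centred stationary Gaussian field whose covariance $\gamma\in\ell^1$ satisfies (A) or (B). Then $\mathbb E\operatorname{Tr}P_I(A+V)\le C|I||\Lambda|$.*

*Proof.* Put $u=\gamma/\|\hat\gamma\|_\infty^{1/2}$. Since $\hat\gamma-|\hat u|^2\ge0$, the field $V$ has the law of $u*\omega+V'$, where $\omega$ is i.i.d. standard Gaussian and $V'$ is independent of $\omega$. Condition on $V'$ and absorb it into $A$. ∎

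In the continuum we use the model of [LPTV]:
$$H_\omega=-\Delta+V_0+\sum_k\omega_kU(\cdot-k),\qquad U=\sum_ju(j)\,w(\cdot-j).$$
Here $V_0$ is $\mathbb Z^d$-periodic and infinitesimally $\Delta$-bounded, $u\ne0$ decays exponentially, and the $\omega_k$ are i.i.d. with $|\omega_k|\le\omega_+$. The function $w\in L^p$ is supported in $[-r_w,r_w]^d$ and satisfies $w\ge\kappa1_{(-1/2,1/2)^d}$ with $\kappa>0$. We take $p=2$ if $d\le3$ and $p>d/2$ otherwise. Let $H^l$ be the Dirichlet restriction to $(-l,l)^d$.

**Theorem 2.** *For all $E_0\in\mathbb R$ and $\varepsilon>0$ there is $C$ such that, for $l\ge1$, $I\subset(-\infty,E_0]$ and $\Gamma=\mathfrak C_{R_{l+r_w}}$,*
$$\mathbb E_\Gamma\operatorname{Tr}P_I(H^l)\le C\,s(|I|)\,l^{d+N+\varepsilon}. \tag{4}$$
*If $s(t)\le Ct^\nu$ for some $\nu>0$, the IDS is locally Hölder continuous on $\mathbb R$ with every exponent below $\nu/(N+1)$.*

We do not claim that Theorem 2 is optimal.

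**Method.** The derivative of an eigenvalue with respect to $\omega_k$ is $\sum_xu(x-k)\psi(x)^2$. Section 2 averages its *absolute value*, so no monotonicity is needed. The remaining obstacle is an eigenfunction for which these derivatives are small throughout a cube. The possible shapes of $\psi^2$ then have small entropy (Section 3). But $\psi^2$ determines the potential through the eigenvalue equation, up to a choice of signs, so this event is very unlikely (Section 4). Section 5 sums over scales.

## 2. Spectral averaging without a sign condition

We use Hilbert's inequality in the form of Montgomery and Vaughan [MV]: if real numbers $\lambda_i$ are $h$-separated, the matrix with entries $1/(\lambda_i-\lambda_j)$ for $i\ne j$ and zero diagonal has norm at most $\pi/h$. Tensoring with the identity gives the same bound for Hilbert-space-valued sequences. Discretizing the coupling to handle singular distributions is an idea from [CHK], where the perturbation is nonnegative.

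Let $H_\lambda=H_0+\lambda W$, with $\lambda$ in an interval $J$, be semibounded operators with compact resolvent on an $L^2$ space. Assume they have a common form domain $\mathcal Q$, and that $W$ is a real function with $|W|^{1/2}\mathcal Q\subset L^2$.

**Lemma 3.** *Suppose $\|P_I(H_\lambda)WP_I(H_\lambda)\|\le\beta$ for $\lambda\in J$. Let $Y\subset\mathcal Q$ be a subspace of dimension $r$, and put*
$$e(\psi)=\min_{y\in Y}\big\||W|^{1/2}(\psi-y)\big\|^2 .$$
*Let $\Phi$ be measurable with*
$$0\le\Phi(\lambda)\le\sum_\psi\big(|\langle\psi,W\psi\rangle|-e(\psi)\big)_+,$$
*where $\psi$ runs over some orthonormal eigenbasis of $\operatorname{Ran}P_I(H_\lambda)$. Then every probability measure $\mu$ on $J$ satisfies*
$$\int\Phi\,d\mu\le4(\beta+\pi)\,r\,\sup_a\mu([a,a+|I|]).$$

*Proof.* Take finitely many $|I|$-separated points $\lambda_i\in J$. List as $(\psi_a)$ those basis vectors, at all these points, whose summand is positive. Let $X_{ab}=\langle\psi_a,W\psi_b\rangle$.

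Given coefficients $c_a$, let $\xi_i$ be the part of $\sum_ac_a\psi_a$ belonging to $\lambda_i$. Let $\xi_i'=(H_{\lambda_i}-E)\xi_i$, where $E$ is the midpoint of $I$. Then $\sum_i\|\xi_i\|^2=\|c\|^2$ and $\|\xi_i'\|\le\frac12|I|\|\xi_i\|$. Moreover,
$$\langle c,Xc\rangle=\sum_i\langle\xi_i,W\xi_i\rangle+\sum_{i\ne j}\frac{\langle\xi_i',\xi_j\rangle-\langle\xi_i,\xi_j'\rangle}{\lambda_i-\lambda_j}.$$
Hilbert's inequality gives $\|X\|\le\beta+\pi$.

Let $y_a\in Y$ attain $e(\psi_a)$, and put $Z_{ab}=\langle\psi_a-y_a,W(\psi_b-y_b)\rangle$. Then $\operatorname{rank}(X-Z)\le2r$, and the trace norm of $Z$ is at most $\sum_ae(\psi_a)$. The $(2r+j)$-th singular value of $X$ is at most the $j$-th singular value of $Z$. Hence
$$\sum_a|X_{aa}|\le\|X\|_{\rm tr}\le2r(\beta+\pi)+\sum_ae(\psi_a).$$
It follows that $\sum_i\Phi(\lambda_i)\le2r(\beta+\pi)$.

Now let $J_n=J\cap[n|I|,(n+1)|I|)$. Treating even and odd $n$ separately gives $\sum_n\sup_{J_n}\Phi\le4r(\beta+\pi)$. This proves the lemma. ∎

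On the lattice, choose a real orthonormal eigenbasis of $H$ measurably in $\omega$, and extend its vectors by zero to $\mathbb Z^d$. Define
$$Kf(k)=\sum_xu(x-k)f(x),\qquad K_\ell f(k)=\sum_{|x-k|\le\ell}u(x-k)f(x),$$
$$T_\ell f(k)=\sum_{|x-k|>\ell}|u(x-k)|f(x).$$
Put
$$G_{k,\ell}(\psi)=\big(|K\psi^2(k)|-T_\ell\psi^2(k)\big)_+,\qquad\Phi_{k,\ell}=\sum_\psi G_{k,\ell}(\psi),$$
where the sum runs over the basis vectors with eigenvalue in $I$. Apply Lemma 3 with $W=u(\cdot-k)$ and $Y=\ell^2(\Lambda\cap(k+\mathfrak C_\ell))$. For $\ell\le\infty$ this gives
$$\mathbb E_{\{k\}}\Phi_{k,\ell}\le C_0\,|\Lambda\cap(k+\mathfrak C_\ell)|\,s(|I|),\qquad C_0=4(\|u\|_\infty+\pi). \tag{5}$$

**Proof of (3) under (B).** Choose $\ell$ with $\sum_{|z|>\ell}|u(z)|\le|\bar u|/2$. For normalized $\psi$ we have $\sum_kK\psi^2(k)=\bar u$, so $\sum_kG_{k,\ell}(\psi)\ge|\bar u|/2$. By (5),
$$\mathbb E\operatorname{Tr}P_I(H)\le2C_0|\bar u|^{-1}(2\ell+1)^d\,s(|I|)\,|\Lambda|.\qquad∎$$

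In Sections 3–5 we assume (A).

## 3. An entropy bound

A *cube of side $\ell$* is a translate of $\{1,\dots,\ell\}^d$. Set
$$\theta=1-\frac{\alpha}{4d}\in[\tfrac34,1),\qquad c_\theta=\frac1{1-\theta}.$$
For finitely supported $F\ge0$, let $F_1^*\ge F_2^*\ge\cdots$ be its decreasing rearrangement. Call $F$ *$n$-flat* if
$$F_n^*=1\quad\text{and}\quad F_i^*\le(n/i)^\theta\ \text{ for all }i.$$
Every nonzero $F$ has a positive multiple that is $n$-flat: take $n$ to maximize $i^\theta F_i^*$. An $n$-flat function satisfies
$$\sum_{i\le m}F_i^*\le c_\theta\,n^\theta m^{1-\theta}. \tag{6}$$

**Lemma 4.** *Fix $\eta\in(0,1)$. There are numbers $n_\ell$ with $n_\ell/\log\ell\to\infty$ such that the following holds for all large $\ell$. For each cube $Q$ of side $\ell$ and each integer $n\ge n_\ell$ there is a set $\mathcal F_n\subset\ell^2(\mathbb Z^d;\mathbb R)$ with $|\mathcal F_n|\le e^{4dn}$. If $n\geq1$ and $F$ is $n$-flat, is supported in $Q$, and satisfies*
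$$\|K_\ell F\|_1\le c_\theta\,\ell^{-\alpha/4}n,$$
*then $n\ge n_\ell$ and $\|F-\tilde F\|_2^2\le\eta n$ for some $\tilde F\in\mathcal F_n$.*

*Proof.* Let $\tau=\ell^{-\alpha/8}$, $u_\ell=u1_{\mathfrak C_\ell}$ and $\mathcal Z=\{|\hat u_\ell|\le\tau\}$. Since $\|u-u_\ell\|_1=O(\ell^{-\alpha})$, we have $\mathcal Z\subset\{|\hat u|\le2\tau\}$ for large $\ell$. Using normalized measure on $\mathbb T^d$, put
$$\sigma^2=\operatorname{meas}\{|\hat u|\le2\tau\}+\tau^2 .$$
The integrability of $\log|\hat u|$ implies
$$\sigma^2\log\ell\to0\qquad(\ell\to\infty). \tag{7}$$

Let $P$ and $R$ be the Fourier multipliers with symbols $1_{\mathcal Z}$ and $1_{\mathcal Z^c}/\overline{\hat u_\ell}$. They preserve real functions, and $1=P+RK_\ell$. Define
$$\mathcal D=\{0\}\cup\{\pm P\delta_x,\ \pm\tau^2R\delta_x:\operatorname{dist}(x,Q)\le\ell\}.$$
Each element of $\mathcal D$ has $\ell^2$ norm at most $\sigma$. Also $|\mathcal D|\le\ell^{2d}$ for large $\ell$.

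Choose an integer $M$ with $2M^{-1/2}\le\eta/4$. Write $F=F'+F''$, where $F'$ consists of the $Mn$ largest entries. Then
$$\|F'\|_1\le c_\theta Mn,\qquad\|F''\|_2^2\le\sum_{i>Mn}(n/i)^{3/2}\le\eta n/4 .$$
Put $g=PF'+RK_\ell F$ and $M_1=c_\theta(M+1)$. Since $F-g=PF''$ and $\|K_\ell F\|_1\le c_\theta\tau^2n$,
$$\|F-g\|_2\le\tfrac12\sqrt{\eta n},\qquad g\in M_1n\cdot\operatorname{conv}\mathcal D .$$
In particular $\sqrt n\le\|F\|_2\le M_1n\sigma+\frac12\sqrt n$. So $n\ge n_\ell:=(2M_1\sigma)^{-2}$, an uncertainty principle of the type in [DS]. By (7), $n_\ell/\log\ell\to\infty$.

We finish with Maurey's empirical method [P]. Let $m=\lceil n/\log\ell\rceil$, which is at most $2n/\log\ell$ for large $\ell$. Set
$$\mathcal F_n=\Big\{\frac{M_1n}{m}\sum_{i=1}^mv_i:\ v_i\in\mathcal D\Big\}.$$
Then $|\mathcal F_n|\le\ell^{2dm}\le e^{4dn}$. Draw the $v_i$ independently according to a convex representation of $g/(M_1n)$. The resulting $\tilde F$ has mean $g$, and the mean of $\|\tilde F-g\|_2^2$ is at most
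$$(M_1n\sigma)^2/m\le M_1^2\,n\,\sigma^2\log\ell .$$
By (7) this is at most $\eta n/4$ for large $\ell$. Some choice of $\tilde F$ therefore has the required property. ∎

It matters below that the bound $e^{4dn}$ does not depend on $\eta$.

## 4. Degenerate eigenfunctions are rare

Choose $x_*$ with $|u(x_*)|=u_*:=\|u\|_\infty$. Choose $D\in\mathbb N$ with
$$\sum_{z\in D\mathbb Z^d\setminus\{0\}}|u(x_*+z)|\le u_*/4 .$$
Fix any $\Gamma\supset\Lambda-x_*$, and freeze the couplings outside $\Gamma$.

Call an event *$q$-rare* if, for every $k\in\Gamma$, it is contained in an event that does not depend on $\omega_k$ and has $\mathbb P_\Gamma$-probability at most $q$. These bounds add under countable unions. By (5) and independence, a $q$-rare event $\mathcal B$ satisfies
$$\mathbb E_\Gamma[1_{\mathcal B}\,\Phi_{k,\ell}]\le C_0\,q\,|\Lambda\cap(k+\mathfrak C_\ell)|\,s(|I|),\qquad k\in\Gamma. \tag{8}$$

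**Lemma 5.** *Let $\emptyset\neq S\subset\Lambda$, and let $J_x$, $x\in S$, be intervals of length at most $h$. The event $\{V(x)\in J_x\text{ for all }x\in S\}$ is $s(4h/u_*)^{|S|/D^d-2}$-rare.*

*Proof.* Choose $S'\subset S$ inside one coset of $D\mathbb Z^d$, with $|S'|\ge|S|/D^d$. Given $k$, let $x_0\in S'$ maximize $|u(x-k)|$. For $x\in S'$ choose $c_x\in[-1,1]$ with $u(x-k)=c_xu(x_0-k)$. Put $S''=S'\setminus\{x_0,k+x_*\}$. Our event implies
$$V(x)-c_xV(x_0)\in J_x-c_xJ_{x_0}\qquad(x\in S''). \tag{9}$$
Condition (9) does not involve $\omega_k$, and its intervals have length at most $2h$.

Freeze all variables except $\omega_{y-x_*}$, $y\in S''$. The left side of (9) is affine in these variables, with matrix
$$u(x_*+x-y)-c_x\,u(x_*+x_0-y),\qquad x,y\in S''.$$
This matrix differs from $u(x_*)\mathrm{Id}$ by at most $u_*/2$ in the $\ell^\infty$ operator norm. So any two solutions of (9) differ by at most $4h/u_*$ in each coordinate. By independence, (9) has probability at most $s(4h/u_*)^{|S''|}$. ∎

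For a cube $Q$, let $\partial Q$ be the set of its sites within distance $\varrho$ of $\mathbb Z^d\setminus Q$. The next proof recovers the potential from $|\psi|$ up to signs. A related device appears in Klopp's one-dimensional decorrelation estimates [K2].

**Proposition 6.** *There is $p_0=p_0(u,\varrho)>0$ with the following property. Suppose $t_0>0$, $s(t_0)\le p_0$ and $s(|I|)\le p_0$. Then each cube $Q$ of side $\ell\ge\ell_1$ has a $q_\ell$-rare event $\mathcal B(Q)$ outside which*
$$\|F\|_1\le\ell^{\alpha/2}\big(\|K_\ell F\|_1+\|F1_{\partial Q}\|_1\big),\qquad F=\psi^21_Q, \tag{10}$$
*for every real eigenvector $\psi$ of $H$ with eigenvalue in $I$. The numbers $\ell_1$ and $q_\ell$ depend only on $u,\varrho,\Theta,t_0$, and $q_\ell$ decays faster than every power of $\ell$.*

*Proof.* Choose the constants in this order:
$$b=(2\varrho+1)^d,\quad B=\sqrt{8b},\quad C_1=e^{4d}2^{b+3},\quad p_0=\frac{(eC_1)^{-4D^d}}{2\lceil4/u_*\rceil},$$
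$$\delta=\min\Big\{\frac12,\frac{t_0}{8B\Theta}\Big\},\qquad\eta=\frac{\delta^4}{8b}.$$
Take $\ell_1$ so large that, for $\ell\ge\ell_1$, Lemma 4 applies with this $\eta$, $n_\ell\ge8D^d$, and $c_\theta\ell^{-\alpha/4}\le1/4$.

*Definition of the event.* A *pattern of order* $n\ge n_\ell$ consists of:

- a function $\tilde F\in\mathcal F_n$ for which $\tilde S=\{x\in\Lambda:\tilde F(x)\ge3/4\}$ has at most $3n$ elements;
- a set $S\subset\tilde S$ with $n/2\le|S|\le n$;
- signs $\epsilon_{xy}=\pm1$ for $x\in S$ and $0<|y-x|\le\varrho$.

There are at most $C_1^n$ patterns of order $n$. Given one, put $\phi=(\tilde F_+)^{1/2}$. For $x\in S$, let $J_x$ be the closed $t_0/2$-neighbourhood of the interval
$$I-A(x,x)-\sum_{y\ne x}\epsilon_{xy}A(x,y)\frac{\phi(y)}{\phi(x)} .$$
Let $\mathcal B(Q)$ be the union, over all patterns, of the events $\{V(x)\in J_x\text{ for all }x\in S\}$.

Each $J_x$ has length $h=|I|+t_0$. Since $s$ is subadditive, $s(4h/u_*)\le(eC_1)^{-4D^d}$. Also $|S|/D^d-2\ge n/(4D^d)$. By Lemma 5, each pattern of order $n$ gives an $(eC_1)^{-n}$-rare event. Thus $\mathcal B(Q)$ is $q_\ell$-rare with $q_\ell=2e^{-n_\ell}$. This decays faster than every power of $\ell$.

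*Failure of (10) implies the event.* Suppose $H\psi=E\psi$ with $E\in I$, and (10) fails. Rescale $\psi$ so that $F$ is $n$-flat for some $n$. By (6), $\|F\|_1\le c_\theta n\ell^{\alpha/4}$. Hence
$$\|K_\ell F\|_1+\|F1_{\partial Q}\|_1\le c_\theta\ell^{-\alpha/4}n\le n/4. \tag{11}$$
Lemma 4 gives $n\ge n_\ell$ and $\tilde F\in\mathcal F_n$ with $\|F-\tilde F\|_2^2\le\eta n$.

Call a site $y$ *exceptional* if $|F(y)-\tilde F(y)|>\delta^2$ or $F(y)>B^2$. Each condition holds at no more than $n/(8b)$ sites, by Chebyshev's inequality and by flatness respectively. Every site of $\tilde S$ satisfies the first condition or has $F\ge1/2$. Therefore
$$|\tilde S|\le n/8+2^{4/3}n\le3n .$$

Start with $n$ sites where $F\ge1$. Delete those within distance $\varrho$ of an exceptional site, which removes at most $n/4$. Delete those in $\partial Q$, which by (11) removes at most $n/4$. The remaining set $S$ satisfies $S\subset\tilde S$ and $n/2\le|S|\le n$.

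Let $x\in S$ and $|y-x|\le\varrho$. Then $y\in Q$ and $y$ is not exceptional, so
$$\big||\psi(y)|-\phi(y)\big|\le\delta,\quad|\psi(y)|\le B,\quad|\psi(x)|\ge1,\quad\phi(x)\ge\tfrac12 .$$
Consequently
$$\left|\frac{|\psi(y)|}{|\psi(x)|}-\frac{\phi(y)}{\phi(x)}\right|\le2\delta+2B\delta\le\frac{t_0}{2\Theta}.$$
The eigenvalue equation at $x$ reads
$$V(x)=E-A(x,x)-\sum_{y\ne x}A(x,y)\frac{\psi(y)}{\psi(x)} .$$
Choose $\epsilon_{xy}$ to be the sign of $\psi(y)/\psi(x)$, arbitrarily if $\psi(y)=0$. Then $V(x)\in J_x$ for all $x\in S$, so $\mathcal B(Q)$ occurs. ∎

## 5. Proof of Theorem 1 under (A)

If $s(|I|)>p_0$, then (3) holds with $C=1/p_0$, because $\operatorname{Tr}P_I\le|\Lambda|$. If $s(t)>p_0$ for all $t>0$, we are done. Otherwise fix $t_0>0$ with $s(t_0)\le p_0$, independently of $I$, and assume $s(|I|)\le p_0$. Call a cube $Q$ *good* if $\mathcal B(Q)$ does not occur.

**Step 1: cutoff errors.** Let $\psi$ be a normalized real eigenvector with eigenvalue in $I$, and let $f=\psi^2$. We have $|K_\ell f(k)|\le G_{k,\ell}(\psi)+2T_\ell f(k)$. So for a good cube $Q$ of side $\ell$, (10) gives
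$$\|f1_Q\|_1\le\ell^{\alpha/2}\Big(\sum_{k\in Q}G_{k,\ell}(\psi)+\operatorname{err}(Q)\Big), \tag{12}$$
where
$$\operatorname{err}(Q)=2\sum_{k\in Q}T_\ell f(k)+\sum_{x,k}|u(x-k)|f(x)\,|1_Q(x)-1_Q(k)|+\|f1_{\partial Q}\|_1 .$$
Summing over all cubes of side $\ell$ and using $\|f\|_1=1$, we get
$$\ell^{-d}\sum_Q\operatorname{err}(Q)\le2\sum_{|z|>\ell}|u(z)|+2\sum_z|u(z)|\min\Big\{1,\frac{d|z|}\ell\Big\}+\frac{2d\varrho}\ell\le C_2\ell^{-\alpha}. \tag{13}$$
From now on side lengths are powers of two. Choose $\ell_0\ge\max\{\ell_1,|x_*|\}$ such that $C_2\sum_{\ell\ge\ell_0}\ell^{-\alpha/2}\le1/2$.

**Step 2: a random scale at each site.** Let $L\ge\ell_0$, and let $\Gamma$ contain the $L$-neighbourhood of $\Lambda$. Let $\mathcal B_L$ be the event that some cube of side $L$ meeting $\Lambda$ is not good. It is $L^d|\Lambda|q_L$-rare.

Outside $\mathcal B_L$, each $x\in\Lambda$ has a smallest scale $\ell(x)\in[\ell_0,L]$ at which all cubes containing $x$ are good. Call a cube of side $\ell$ *active* if it contains some $x\in\Lambda$ with $\ell(x)=\ell$. Active cubes are good, and they do not depend on $\psi$.

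Each $x\in\Lambda$ lies in $\ell(x)^d$ active cubes of side $\ell(x)$. By (12) and (13),
$$1\le\sum_{\ell}\ell^{-d}\sum_{Q\text{ active}}\|f1_Q\|_1\le\frac12+\sum_\ell\ell^{\alpha/2-d}\sum_{Q\text{ active}}\ \sum_{k\in Q}G_{k,\ell}(\psi).$$
Here $\ell_0\le\ell\le L$, and $Q$ has side $\ell$. Summing over $\psi$ yields, outside $\mathcal B_L$,
$$\operatorname{Tr}P_I(H)\le2\sum_\ell\ell^{\alpha/2-d}\sum_{Q\text{ active}}\ \sum_{k\in Q}\Phi_{k,\ell}. \tag{14}$$

**Step 3: averaging.** If a cube of side $\ell>\ell_0$ is active, then one of the at most $(2\ell)^d$ cubes of side $\ell/2$ that meet it is not good. So the event that it is active is $q'_\ell$-rare, where $q_\ell'=(2\ell)^dq_{\ell/2}$. Put $q'_{\ell_0}=1$.

At most $\ell^d|\Lambda|$ cubes of side $\ell$ meet $\Lambda$, and for $\ell\le L$ they lie in $\Gamma$. By (8) and (14),
$$\mathbb E_\Gamma\big[1_{\mathcal B_L^c}\operatorname{Tr}P_I(H)\big]\le2\cdot3^dC_0\Big(\sum_{\ell\ge\ell_0}\ell^{2d+\alpha/2}q_\ell'\Big)s(|I|)\,|\Lambda|. \tag{15}$$
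The series converges. Take $\Gamma=\mathbb Z^d$ and let $L\to\infty$. The contribution of $\mathcal B_L$ is at most $L^d|\Lambda|^2q_L$, which tends to $0$. This proves (3).

**Step 4: exponential decay and partial averages.** If $u\ne0$ decays exponentially, then $\hat u$ is analytic and not identically zero. By the Weierstrass preparation theorem, near each point and after a real linear change of coordinates, $\hat u$ is a nonvanishing function times a monic polynomial in one coordinate. Since $\int_{-1}^1|\log|t-z||\,dt$ is locally bounded in $z\in\mathbb C$, Fubini's theorem gives $\log|\hat u|\in L^1$. So (A) holds.

Let $\Lambda=\mathfrak C_l$ and $\Gamma=\mathfrak C_{R_l}$. Pairing (1) with $\psi^2$ gives
$$\operatorname{Tr}P_I(H)\le C(l+1)^N\sum_{k\in\Gamma}\Phi_{k,\infty}. \tag{16}$$
Together with (5), this settles bounded $l$.

For large $l$, choose a power of two $L\in(l/4,l/2]$. Then $\Gamma$ contains the $L$-neighbourhood of $\Lambda$, so (15) applies. By (8) and (16),
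$$\mathbb E_\Gamma\big[1_{\mathcal B_L}\operatorname{Tr}P_I(H)\big]\le Cl^{N+4d}q_L\,s(|I|)\le C's(|I|).$$
This completes the proof of Theorem 1. ∎

**Remark on the constant.** The constant in (3) depends on the distributions only through $t_0$. It is therefore uniform over all densities with a given upper bound, and in particular at large disorder.

Unlike the constant in (2), it cannot be uniform as the disorder tends to zero. To see this, take $\Lambda=\{1,\dots,L\}\subset\mathbb Z$, the restricted Laplacian, $u=2\delta_0-\delta_1-\delta_{-1}$, and couplings uniform on $[0,\lambda]$. The unperturbed ground state has $\psi(x)^2=\frac2{L+1}\sin^2\frac{\pi x}{L+1}$, so $\|K\psi^2\|_1=O(L^{-2})$. For $\lambda$ small in terms of $L$, first-order perturbation theory confines the lowest eigenvalue to an interval $I$ of length $O(\lambda L^{-2})$. For this interval the left side of (3) is at least $1$, while $s(|I|)|\Lambda|=O(1/L)$.

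## 6. Proof of Theorem 2

Write $U_k=U(\cdot-k)$ and $\mathcal Q=H_0^1((-l,l)^d)$. Fix $k$ and all couplings except $\lambda=\omega_k\in[-\omega_+,\omega_+]$. Denote $H^l$ by $H_\lambda$, and let $\mathcal S_\lambda$ be its spectral subspace for $(-\infty,E_0]$. Constants below are independent of $l$, $k$ and the couplings.

We use two standard facts. First, for $p_1>\max\{1,d/2\}$, Sobolev's inequality bounds the norm of a multiplication operator $\mathcal Q\to\mathcal Q^*$ by a constant times its uniformly local $L^{p_1}$ norm. Second, $H_\lambda+c\ge\frac12(1-\Delta)$ for a suitable constant $c$. In particular $\|\psi\|_{H^1}\le C\|\psi\|_2$ on $\mathcal S_\lambda$, and $\mathcal G=(H_{\lambda=0}+c)^{-1}:\mathcal Q^*\to\mathcal Q$ has norm at most $2$.

**Lemma 7.** *Let $\Omega$ be a union of $v$ unit lattice cubes, and let $\eta\in(0,1)$ and $\varepsilon>0$. There are a smooth function $0\le\chi\le1$ with $\chi=1$ on $\Omega$, and a subspace $Y\subset\mathcal Q$, both independent of $\lambda$, such that*
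$$\dim Y\le C_\varepsilon v\,\eta^{-\varepsilon},\qquad\operatorname{dist}_{H^1}(\chi\psi,Y)\le\eta\|\psi\|_2\quad(\psi\in\mathcal S_\lambda).$$

*Proof.* Fix $q\in\mathbb N$. Choose smooth cutoffs $\chi=\chi_1,\dots,\chi_{q+1}$ with uniformly bounded first and second derivatives, such that $\chi_m$ is supported within distance $m$ of $\Omega$ and $\chi_{m+1}=1$ near $\operatorname{supp}\chi_m$. Define operators on $\mathcal Q$ by
$$S_{m,1}=\mathcal G\chi_m,\qquad S_{m,2}=\mathcal GU_k\chi_m,\qquad S_{m,3}=\mathcal G[-\Delta,\chi_m].$$
We claim that for every $r\in\mathbb N$, each of them is within $Cr^{-\gamma}$ of an operator of rank at most $C_qvr$, where $\gamma=\gamma(d,p)>0$.

Cover all the supports by a union $\Omega'$ of at most $C_qv$ unit cubes. By averaging over subcubes and using Poincaré's inequality, the restriction map $\mathcal Q\to L^2(\Omega')$ is within $Cr^{-1/d}$ of an operator of rank at most $C_qvr$. This proves the claim for $S_{m,1}$. It also proves it for $S_{m,3}$, because
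$$[-\Delta,\chi_m]\psi=-2\nabla\cdot(\psi\nabla\chi_m)+\psi\Delta\chi_m$$
defines a bounded map $L^2(\Omega')\to\mathcal Q^*$.

For $S_{m,2}$, split $U_k$ according to whether $|U_k|\le T$, where $T=r^{1/(2d)}$. The bounded part gives an error $CTr^{-1/d}$. For $\max\{1,d/2\}<p_1<p$, the other part has uniformly local $L^{p_1}$ norm at most $CT^{1-p/p_1}$. The claim follows.

For $\psi\in\mathcal S_\lambda$ we have
$$\chi_m\psi=S_{m,1}\chi_{m+1}(H_\lambda+c)\psi-\lambda S_{m,2}\chi_{m+1}\psi+S_{m,3}\chi_{m+1}\psi .$$
Iterating writes $\chi\psi$ as a sum of $3^q$ terms $S_{1,i_1}\cdots S_{q,i_q}\chi_{q+1}\psi'$, where $\psi'\in\mathcal S_\lambda$ and $\|\psi'\|_{H^1}\le C_q\|\psi\|_2$.

Each product $S_{1,i_1}\cdots S_{q,i_q}$ differs from the product of the $q$ approximation errors by an operator of rank at most $C_qvr$. Let $Y$ be the sum of the ranges of these finite-rank operators. Then $Y$ is independent of $\lambda$, $\dim Y\le C_qvr$, and
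$$\operatorname{dist}_{H^1}(\chi\psi,Y)\le C_qr^{-\gamma q}\|\psi\|_2 .$$
Take $q\ge1/(\gamma\varepsilon)$ and $r=\lceil(C_q/\eta)^{1/(\gamma q)}\rceil$. ∎

**Proof of (4).** Apply (1) with $l+r_w$ in place of $l$. It gives $\sum_{k\in\Gamma}t_kU_k\ge\kappa$ almost everywhere on $(-l,l)^d$. Hence every normalized eigenfunction satisfies
$$\sum_{k\in\Gamma}|\langle\psi,U_k\psi\rangle|\ge c_1l^{-N}.$$

For each $k$, apply Lemma 7 with $\Omega$ a cube about $k$ of side $O(\log(2/\eta))$. By exponential decay, we can choose it so that $U_k1_{\Omega^c}$ has uniformly local $L^p$ norm at most $\eta$. Write $\psi=\chi\psi+(1-\chi)\psi$. In the notation of Lemma 3 with $W=U_k$, this gives $e(\psi)\le C_3\eta$ for all normalized $\psi\in\mathcal S_\lambda$.

Choose $\eta=c_2l^{-N-d}$, with $c_2\in(0,1)$ so small that $C_3\eta|\Gamma|\le c_1l^{-N}/2$. With a measurable choice of eigenbasis of $\operatorname{Ran}P_I(H^l)$, we get
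$$\operatorname{Tr}P_I(H^l)\le\frac{2l^N}{c_1}\sum_{k\in\Gamma}\sum_\psi\big(|\langle\psi,U_k\psi\rangle|-C_3\eta\big)_+ .$$
Lemma 3 applies with $\beta\le C$. It bounds the $\mathbb E_\Gamma$-expectation of the right side by
$$C\,l^{N+d}\log^d(2/\eta)\,\eta^{-\varepsilon}s(|I|).$$
Since $\varepsilon$ is arbitrary, (4) follows.

**Hölder continuity.** Let $I=[E-\eta,E+\eta]$, with $E$ in a bounded set and $\eta\le1/2$, and take $E_0$ sufficiently large. Let $l\in\mathbb N$ and $L\in l\mathbb N$. Divide $(-L,L)^d$ into cubes of side $2l$, and let $H^\oplus$ be the direct sum of the Dirichlet restrictions to these cubes. Let $\Omega$ be the union of the $v\le CL^d/l$ unit lattice cubes that touch their boundaries.

Apply Lemma 7 to $H^L$ and $\Omega$. Requiring $\chi\psi\perp Y$ in $H^1$ gives a subspace of $\operatorname{Ran}P_I(H^L)$, of codimension at most $CL^dl^{-1}\eta^{-\varepsilon}$, on which $\|\psi\|_{H^1(\Omega)}\le\eta\|\psi\|_2$.

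Let $0\le\zeta\le1$ be a smooth cutoff with uniformly bounded first and second derivatives, which vanishes near those boundaries and equals $1$ outside $\Omega$. On our subspace,
$$\|\zeta\psi\|_2\ge\tfrac12\|\psi\|_2,\qquad\|(H^\oplus-E)\zeta\psi\|_2\le C\eta\|\zeta\psi\|_2 .$$
By the spectral theorem,
$$\operatorname{Tr}P_I(H^L)\le CL^dl^{-1}\eta^{-\varepsilon}+\operatorname{Tr}P_{[E-C\eta,E+C\eta]}(H^\oplus).$$
Take expectations, use (4) and stationarity, divide by $(2L)^d$, and let $L\to\infty$. The density of states measure of $(E-\eta,E+\eta)$ is then at most
$$C\big(l^{-1}\eta^{-\varepsilon}+\eta^\nu l^{N+\varepsilon}\big).$$
Choose $l=\lceil\eta^{-\nu/(N+1)}\rceil$. Since $\varepsilon$ is arbitrary, Theorem 2 follows. ∎
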